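\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\gr}{\mathcal{G}r}
\newcommand{\ogr}{\overline{\mathcal{G}r}}
\newcommand{\gG}{\mathfrak{g}}
\newcommand{\slG}{\mathfrak{sl}}
\newcommand{\spG}{\mathfrak{sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\title[Tangent spaces and quasi-minimal singularities]
{Tangent spaces and quasi-minimal singularities of affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malkin, Ostrik and Vybornov conjectured that certain singularities of
affine Grassmannians, which have the same rational intersection
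cohomology, are not smoothly equivalent. Juteau proved this by means of
the geometric Satake isomorphism in positive characteristic. We give an
elementary proof: these singularities already have different embedding
codimensions. The tangent vectors that we need come from an identity
between $2\times 2$ matrices and from the action of a Levi subalgebra.
The same vectors show that the closure of an orbit is singular at each
point of its boundary.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{MOV}, Malkin, Ostrik and Vybornov found, among the minimal
degenerations of affine Grassmannians, some singularities which they
named $ac_n$, $ag_2$ and $cg_2$. Neither dimension nor rational
intersection cohomology separates them from the minimal singularities
$a_n$, $a_2$ and $c_2$ respectively. They conjectured that these
singularities are nevertheless different, and Juteau proved it in
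\cite[Theorem 8.1]{JUT}. His invariant is a decomposition number for
perverse sheaves. To evaluate it, he uses the geometric Satake
isomorphism with modular coefficients \cite{MV}, the decomposition
numbers of minimal singularities, a computation in a Weyl module for
$\mathrm{Spin}_{2n+1}$ (or the linkage principle), and the tables of
\cite{LUB}.

In this article, we prove the same theorem by counting tangent vectors.
The embedding codimension $\delta=\dim T_xX-\dim_xX$ is invariant under
smooth equivalence, and we will find the following values:
\[
\begin{array}{c|cc|ccc|cc}
 & a_n & ac_n & a_2 & ac_2 & ag_2 & c_2 & cg_2\\
\hline
\delta & n^2 & 2n^2-n & 4 & 6 & \geq 8 & 6 & \geq 8
\end{array}
\]
The argument involves no sheaves and no modular representations. It does
not use transverse slices, the Levi lemma of \cite{MOV}, or the
classification of minimal degenerations either.

The first part is about tangent spaces. Section \ref{sec:sing} recalls the
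definitions of the singularities. In Section \ref{sec:curves}, a
calculation in $SL_2$ produces three tangent vectors. In Section
\ref{sec:quasi}, we let a Levi subalgebra act on them to get a lower bound
for $\delta$, and we see on a block matrix that this bound is sharp in type
$C_n$. The second part contains the applications: Juteau's theorem in
Section \ref{sec:non-equiv}, and in Section \ref{sec:non-smooth} the
theorem of Evens and Mirkovi\'c \cite{EM} on the smooth locus, which is
also reproved in \cite{JUT}.

The tools come from earlier work. Root curves, and the extra tangent
vector along the Cartan subalgebra, were used by Pappas and Zhou \cite{PZ}
to determine smooth loci; Lemma \ref{lem:curves} is a special case of their
construction. Letting the stabilizer of a point act on the tangent space is
a classical device for Schubert varieties, see for example \cite{CK}.
Bounding tangent spaces by orders of poles is the method of Kisin, Pappas
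and Zhou \cite[\S 4.2]{KPZ}, pursued by Besson, Hong and Yu
\cite{BHY1,BHY2}. Finally, Bourget, Grimminger, Hanany, Sperling and Zhong
\cite{BGHSZ} describe $ac_n$, $ag_2$ and $cg_2$ as Coulomb branches and give
generating functions for their coordinate rings. This offers another way of
telling them apart, which rests on the identification of slices with
Coulomb branches \cite{BFN,NW}. We do not use that description, but it
suggested the modules in Proposition \ref{prop:lower}. Our contribution is
to notice that the elementary bounds suffice for the conjecture.

\setcounter{tocdepth}{1}
\tableofcontents

\part{From root curves to tangent spaces}

\section{Minimal and quasi-minimal singularities}
\label{sec:sing}

All varieties are complex and reduced. Following \cite{KP}, two pointed
varieties $(X,x)$ and $(Y,y)$ are \emph{smoothly equivalent}, or just
\emph{equivalent}, if there are a pointed variety $(Z,z)$ and pointed
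morphisms $Z\to X$ and $Z\to Y$ which are smooth at $z$. A smooth morphism
adds its relative dimension both to the local dimension and to the
dimension of the Zariski tangent space. So the integer
\[
\delta(X,x)=\dim T_xX-\dim_xX
\]
only depends on the equivalence class of $(X,x)$.

The \emph{minimal singularity} of a simple Lie algebra is the closure of its
minimal non-zero nilpotent orbit, pointed at $0$. For $\slG_{n+1}$ it is
denoted by $a_n$ and has dimension $2n$. For $\spG_4$ it is denoted by $c_2$
and has dimension $4$.

\begin{lemma}
\label{lem:min}
We have $\delta(a_n)=n^2$ and $\delta(c_2)=6$.
\end{lemma}

\begin{proof}
The tangent space of a cone at its vertex is its linear span. Here the span
is a non-zero ideal, hence the whole Lie algebra. Thus
$\delta(a_n)=(n^2+2n)-2n$ and $\delta(c_2)=10-4$.
\end{proof}

Let $G$ be a connected reductive group, with Lie algebra $\gG$, maximal torus
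$T$, Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_n$ and simple
reflections $s_1,\dots,s_n$. Set $\KC=\CM((t))$, $\OC=\CM[[t]]$ and
$\gr=G(\KC)/G(\OC)$. (Our $G$ is the group called $G^\vee$ in \cite{JUT}.)
We use the basic facts about $\gr$, for which one can see \cite{ZHU}. The
$T$-fixed points are the points $x_\nu=t^\nu G(\OC)$, where $\nu$ is a
cocharacter of $T$. For $\lambda$ dominant, the orbit
$\gr_\lambda=G(\OC)x_\lambda$ contains $x_{w\lambda}$ for all $w\in W$, and has
dimension $\langle 2\rho,\lambda\rangle$, where $2\rho$ is the sum of the
positive roots. Its closure $\ogr_\lambda$ is the union of the $\gr_\mu$ for
dominant $\mu\leq\lambda$.

The \emph{quasi-minimal singularities} \cite[\S 6]{MOV} are the pointed
varieties $(\ogr_\lambda,x_\mu)$ in the following table, where $G$ is adjoint
of rank $n\geq2$. The numbering is that of \cite{BOUR}, so that $\alpha_n$ is
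the only long simple root, and $r=-\langle\alpha_n,\alpha_{n-1}^\vee\rangle$.
\[
\begin{array}{c|c|c|c|c}
 & G & \lambda & \mu & r\\
\hline
ac_n & C_n & \varpi_1^\vee+\varpi_n^\vee & \varpi_n^\vee & 2\\
ag_2 & G_2 & \varpi_1^\vee+\varpi_2^\vee & 2\varpi_2^\vee & 3\\
cg_2 & G_2 & \varpi_1^\vee & \varpi_2^\vee & 3
\end{array}
\]
In each case we have
\[
\lambda-\mu=\alpha_1^\vee+\dots+\alpha_n^\vee=s_1\cdots s_{n-1}(\alpha_n^\vee),
\]
and $s_1,\dots,s_{n-1}$ fix $\mu$. It follows that
\begin{equation}
\label{eq:quasi}
\langle2\rho,\lambda-\mu\rangle=2n
\qquad\text{and}\qquad
\mu+\alpha_n^\vee\in W\lambda .
\end{equation}

\section{An $SL_2$ lemma}
\label{sec:curves}

In this section, $G$ is arbitrary and $\mu\leq\lambda$ are dominant. For a root
$\gamma$, let $u_\gamma$ be a parametrization of the root subgroup,
$e_\gamma\in\gG$ its derivative, and $h_\gamma=[e_\gamma,e_{-\gamma}]$, normalized
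so that $u_{\pm\gamma}$ come from a homomorphism $SL_2\to G$. Note that
$u_\gamma(z)$ fixes $x_\mu$ when $z\in t^{\langle\gamma,\mu\rangle}\OC$.

Let $\gG=\bigoplus_i\gG_i$ be the grading defined by $\mu$, so that $\Ad(t^\mu)$
is multiplication by $t^i$ on $\gG_i$. We have
\[
T_{x_\mu}\gr=\gG(\KC)/\Ad(t^\mu)\gG(\OC),
\]
and the stabilizer of $x_\mu$ acts on this space through the adjoint action.
Let $M\subset\gG(\KC)$ be the inverse image of $T_{x_\mu}\ogr_\lambda$. It
contains the inverse image of $T_{x_\mu}\gr_\mu$, which is
\[
M_0=\gG(\OC)+\Ad(t^\mu)\gG(\OC)=\bigoplus_i t^{\min(0,i)}\,\gG_i(\OC).
\]
Since $\gr_\mu$ is smooth, we get
\begin{equation}
\label{eq:delta}
\delta(\ogr_\lambda,x_\mu)=\dim M/M_0-\langle2\rho,\lambda-\mu\rangle .
\end{equation}
The torus $T$ and the subgroups $u_\gamma(\CM)$ with
$\langle\gamma,\mu\rangle\leq0$ fix $x_\mu$ and preserve $\ogr_\lambda$. Therefore
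\begin{equation}
\label{eq:stable}
[\gG_i,M]\subset M\qquad\text{for all } i\leq0 .
\end{equation}

\begin{lemma}
\label{lem:curves}
Let $\alpha$ be a positive root such that $x_{\mu+\alpha^\vee}\in\ogr_\lambda$, and
let $m=\langle\alpha,\mu\rangle$. Then $M$ contains $t^{-1}e_\alpha$,
$t^{-1}h_\alpha$ and $t^{-m-1}e_{-\alpha}$.
\end{lemma}

\begin{proof}
Let $(\gamma,k)$ be either $(\alpha,1)$ or $(-\alpha,m+1)$. Take $a\in\CM^\times$
and put $z=t^k/a$. As $m\geq0$, we have $k\geq0$ and
$k\geq\langle-\gamma,\mu\rangle$, so $u_{-\gamma}(z)$ lies in $G(\OC)$ and fixes
$x_\mu$. We apply to $x_\mu$ the identity
\[
\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}
=
\begin{pmatrix}1&0\\z&1\end{pmatrix}
\begin{pmatrix}0&z^{-1}\\-z&0\end{pmatrix}
\begin{pmatrix}1&0\\z&1\end{pmatrix}
\]
in the $SL_2$ attached to $\gamma$. The middle factor sends $x_\mu$ to $x_\nu$,
where $\nu=s_\gamma\mu-k\gamma^\vee$. Hence
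\[
u_\gamma(at^{-k})\,x_\mu\in G(\OC)\,x_\nu .
\]
Now $\nu$ is $s_\alpha(\mu+\alpha^\vee)$ in the first case, and $\mu+\alpha^\vee$ in
the second. So the curve $a\mapsto u_\gamma(at^{-k})x_\mu$ lies in
$\ogr_\lambda$. Differentiating at $a=0$ gives $t^{-k}e_\gamma\in M$. Lastly,
$t^{-1}h_\alpha=[t^{-1}e_\alpha,e_{-\alpha}]$ belongs to $M$ by \eqref{eq:stable}.
\end{proof}

\section{Tangent spaces of quasi-minimal singularities}
\label{sec:quasi}

We return to the three cases of Section \ref{sec:sing}. The Levi subalgebra
$\gG_0$ has simple roots $\alpha_1,\dots,\alpha_{n-1}$. Its derived algebra is
$\slG_n$, and $\gG_0=\slG_n\oplus\CM h_{\alpha_n}$ as a vector space.

\begin{proposition}
\label{prop:lower}
For a quasi-minimal singularity, we have
\[
\dim M/M_0\geq n^2+2\binom{n+r-1}{r}.
\]
\end{proposition}

\begin{proof}
Multiplication by $t^{\min(0,i)-1}$ on each $\gG_i$ defines an isomorphism of
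$\gG_0$-modules $\gG\simeq t^{-1}M_0/M_0$. Let $E\subset\gG$ correspond to
$(M\cap t^{-1}M_0)/M_0$. It is a $\gG_0$-submodule by \eqref{eq:stable}. By
\eqref{eq:quasi}, Lemma \ref{lem:curves} applies to $\alpha_n$, and shows that $E$
contains
\[
e_{\alpha_n}\in\gG_m,\qquad h_{\alpha_n}\in\gG_0,\qquad e_{-\alpha_n}\in\gG_{-m},
\]
where $m=\langle\alpha_n,\mu\rangle>0$.

Since $[e_{\alpha_{n-1}},h_{\alpha_n}]=e_{\alpha_{n-1}}$ and $\slG_n$ is simple, $E$
contains $\slG_n$, and so all of $\gG_0$. This accounts for $n^2$ dimensions.
The vector $e_{-\alpha_n}$ commutes with $e_{\alpha_1},\dots,e_{\alpha_{n-1}}$, and
its weight takes the values $0,\dots,0,r$ on
$h_{\alpha_1},\dots,h_{\alpha_{n-1}}$. So it is a highest weight vector for
$\slG_n$, and generates a copy of $(S^r\CM^n)^*$ in $E\cap\gG_{-m}$. In the same
way, $e_{\alpha_n}$ is a lowest weight vector and generates a copy of $S^r\CM^n$
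in $E\cap\gG_m$. Each of these two modules has dimension $\binom{n+r-1}{r}$.
\end{proof}

\begin{proposition}
\label{prop:upper}
For the singularity $ac_n$, we have $M\subset t^{-1}M_0$. In particular,
$\dim M/M_0\leq\dim\spG_{2n}=2n^2+n$.
\end{proposition}

\begin{proof}
We write the elements of $\spG_{2n}$ as block matrices
\[
Y=\begin{pmatrix}A&B\\C&-A^{\mathsf T}\end{pmatrix},
\]
with $B$ and $C$ symmetric. The element $t^\mu$ is represented by the
symplectic similitude $\diag(t,\dots,t,1,\dots,1)$, and the blocks $B$, $A$, $C$
correspond to $\gG_1$, $\gG_0$, $\gG_{-1}$.

The neutral component of $\gr$ is the affine Grassmannian of $Sp_{2n}$
\cite[Theorem 1.3.11]{ZHU}, that is, the space of self-dual lattices in
$\KC^{2n}$. Translating by $t^\mu$, we view the component of $x_\mu$ as a space of
lattices too. Then $x_\mu$ is the lattice $\Lambda=t\OC^n\oplus\OC^n$, and
$\gr_\lambda$ is the $Sp_{2n}(\OC)$-orbit of
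\[
t^{\lambda-\mu}\Lambda=\diag(t^2,t,\dots,t,\;t^{-1},1,\dots,1)\,\OC^{2n}.
\]
Every lattice in this orbit is contained in $t^{-1}\OC^{2n}$. This condition
defines a closed subscheme, which must therefore contain $\ogr_\lambda$.

Let $Y\in M$. The corresponding tangent vector is the lattice
$(1+\varepsilon Y)\Lambda[\varepsilon]$, where $\varepsilon^2=0$, so we obtain
$Y\Lambda\subset t^{-1}\OC^{2n}$. The right-hand blocks of $Y$ show that $A$ and
$B$ have entries in $t^{-1}\OC$, and the lower left block shows that $C$ has
entries in $t^{-2}\OC$. This says exactly that $Y\in t^{-1}M_0$.
\end{proof}

\part{From tangent spaces to singularities}

\section{Non-equivalences}
\label{sec:non-equiv}

\begin{theorem}[Juteau]
\label{th:main}
Up to smooth equivalence:
\begin{enumerate}
\item $ac_n$ is different from $a_n$, for every $n\geq2$;
\item no two of $a_2$, $ac_2$ and $ag_2$ are the same;
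\item $cg_2$ is different from $c_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:quasi} and \eqref{eq:delta}, a quasi-minimal singularity has
$\delta=\dim M/M_0-2n$. The lower bound of Proposition \ref{prop:lower} is
$2n^2+n$ for $r=2$, which matches Proposition \ref{prop:upper}, and it is $12$ for
$(n,r)=(2,3)$. Hence
\[
\delta(ac_n)=2n^2-n,\qquad \delta(ag_2)\geq8,\qquad \delta(cg_2)\geq8 .
\]
Comparing with Lemma \ref{lem:min}, we find
\begin{gather*}
\delta(a_n)=n^2<2n^2-n=\delta(ac_n),\\
\delta(a_2)=4<\delta(ac_2)=6<\delta(ag_2),\\
\delta(c_2)=6<\delta(cg_2).\qedhere
\end{gather*}
\end{proof}

\begin{remark}
If one allows $n=1$, as in \cite{MOV}, then $a_1$ and $ac_1$ are the surface
singularities $xy=z^2$ and $xy=z^3$, and (1) remains true. Indeed, the tangent
cone is irreducible for the first and reducible for the second, and a smooth
morphism only multiplies the tangent cone by an affine space.
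\end{remark}

\begin{remark}
We have not determined $\delta$ exactly in type $G_2$, and there is no need to.
Orders of poles are used only in type $C_n$, and only for an inequality, so the
non-reducedness phenomena of \cite{BHY1,BHY2} do not affect the proof. Let us
also point out that $\delta$ is not a topological invariant. The method of
\cite{JUT} yields information beyond Theorem \ref{th:main}, on intersection
cohomology modulo primes, which we do not recover.
\end{remark}

\section{The smooth locus}
\label{sec:non-smooth}

Here $G$ is again any connected reductive group. The following proof is a
variant of that of \cite{PZ}: we use their vector along the Cartan subalgebra,
and conclude by looking at $T$-fixed points, an idea which goes back to Zhu
\cite{ZHUfix}.

\begin{theorem}[Evens--Mirkovi\'c]
The variety $\ogr_\lambda$ is smooth at the points of $\gr_\lambda$, and at no
other point.
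\end{theorem}

\begin{proof}
The open orbit is smooth, so by equivariance we have to show that $x_\mu$ is a
singular point for each dominant $\mu<\lambda$. The $\nu$ such that
$x_\nu\in\ogr_\lambda$ are those whose dominant conjugate is $\leq\lambda$. They
are the weights of the simple module of highest weight $\lambda$ for the complex
dual group \cite[\S 21.3]{HUM}. As $\mu$ is not the highest one, $\mu+\alpha^\vee$
is a weight for some simple root $\alpha$. By Lemma \ref{lem:curves},
$t^{-1}h_\alpha$ defines a tangent vector to $\ogr_\lambda$ at $x_\mu$. It is
non-zero and fixed by $T$.

When a torus acts on a smooth variety, the fixed locus is smooth, and its tangent
space at a point is the space of fixed tangent vectors \cite{IVE}. If $x_\mu$ were
a smooth point, $\ogr_\lambda$ would thus have infinitely many $T$-fixed points.
But it has only finitely many.
\end{proof}

\end{document}
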